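\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand\Z{{\mathbf{Z}}}
\newcommand\Q{{\mathbf{Q}}}
\newcommand\F{{\mathbf{F}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\cok{\mathbf{Cok}}
\newcommand\codim{\operatorname{codim}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of surjectivity for near square random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary one-page proof of the theorem of Nguyen and Paquette that a random integral matrix with slightly more columns than rows maps onto the integer lattice. The point is that Odlyzko's lemma holds for all primes at once, up to a polynomial factor. The proof needs fewer extra columns than the original, and it also improves the corresponding result for symmetric matrices.
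\end{abstract}

\maketitle

\section{Introduction}

Let $M_{n\times(n+u)}$ be a random integral matrix with independent entries, viewed as a map $\Z^{n+u}\to\Z^n$. We ask how large $u$ must be for this map to be surjective, that is, for $\cok(M_{n\times(n+u)})=\Z^n/M_{n\times(n+u)}(\Z^{n+u})$ to be trivial. The entries are assumed to be \emph{$\alpha$-balanced}: each entry $\xi$ satisfies
\begin{equation}\label{eqn:balanced}
\P(\xi\equiv a \bmod p)\le 1-\alpha\qquad\text{for all primes $p$ and all $a\in\Z$}.
\end{equation}
Here $\alpha>0$ may depend on $n$. Taking $p=2$ shows that $\alpha\le 1/2$.

For fixed $\alpha$, it follows from the work of Wood \cite{W} that a square matrix is surjective with probability tending to zero. Koplewitz \cite{Ko} proved that $(2+\eps)n$ columns suffice when the entries are not too large, and conjectured that $(1+\eps)n$ columns do. Nguyen and Paquette settled this in the following strong form.

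\begin{theorem}[{\cite[Theorem 1.4]{NP}}]\label{theorem:NP}
Let the entries be iid copies of an $\alpha$-balanced random integer that is bounded by a constant, where $\alpha\ge C_0\log n/n$ for a sufficiently large constant $C_0$. There is an absolute constant $c>0$, and for every $A>0$ a constant $B$, such that
\[
\P\big(M_{n\times(n+u)}\text{ is surjective}\big)\ge 1-O(n^{-A}+e^{-c\alpha n})
\quad\text{for}\quad
u=\Big\lfloor B\Big(\frac{\log n}{\alpha}\log\frac{\log n}{\alpha}+\log n\Big)\Big\rfloor .
\]
In particular, the failure probability is $n^{-\omega(1)}$ for some $u=\log^{1+o(1)}n$ if $\alpha$ is fixed, and for some $u=o(n)$ if $\alpha\ge(\log n)^C/n$ with a constant $C>1$.
\end{theorem}

Their proof relies on a singularity bound for sparse matrices and on a corank estimate modulo primes. Both are obtained in a long appendix, following Maples \cite{M}, by Fourier analysis, Kneser's theorem and a swapping argument. Nguyen and Wood \cite{NW} later showed that for $\alpha\ge n^{-1+\eps}$ the probability of surjectivity tends to $\prod_{k>u}\zeta(k)^{-1}$ when $u$ is fixed, and to $1$ when $u\to\infty$. They build on that appendix and add moment computations and inverse Littlewood--Offord theory.

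In this note we prove the following inequality from first principles.

\begin{theorem}[Main result]\label{theorem:main}
Let $n\ge2$, $u\ge0$ and $K\ge1$. If the entries of $M_{n\times(n+u)}$ are independent, $\alpha$-balanced and at most $K$ in absolute value, then
\[
\P\big(M_{n\times(n+u)}\text{ is not surjective}\big)\le (u+3)\,n^2\log_2(Kn)\,(1-\alpha)^u .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose in addition that $\alpha\ge\log n/n$ and $K\le 2^n$. For every $A>0$ and every $u\ge\lfloor(A+4)\alpha^{-1}\log n\rfloor$, the matrix $M_{n\times(n+u)}$ is surjective with probability $1-O_A(n^{-A})$.
\end{corollary}

The corollary contains Theorem \ref{theorem:NP}, with $B=A+4$. It also removes the factor $\log(\alpha^{-1}\log n)$ and the error term $e^{-c\alpha n}$, and the entries need not be identically distributed. Some bound on their size is necessary, by an example in \cite{Ko}.

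Our method is to test each row against the span of the others. For one prime, Odlyzko's lemma \cite{O} bounds the probability that the row falls into this span. We show that the same bound holds for all primes together, at the cost of one coordinate and a polynomial factor (Lemma \ref{lemma:all}). No singularity bound or corank estimate is used, and the primes are not divided according to size.

The ingredients have a history. Restricting attention to the prime divisors of a non-zero minor is a step in \cite{Ko,NP,NW}, and the same principle underlies the sieve of Ekedahl \cite{E} (see also Poonen \cite{P}). The closest arguments are in computer algebra. Eberly, Giesbrecht and Villard \cite[Section 6]{EGV} combine that step with row-by-row exposure, for entries uniform on an interval of $\lambda$ integers. Birmpilis, Labahn and Storjohann \cite[Section 6.2]{BLS} do so for $\lambda$ at least a constant multiple of $n$. Following \cite{EGV}, Chen, Feng, Liu and Wu \cite{CFLW} state the failure bound $O((2/3)^u+n^2\lambda^{-u-1})$ for uniform entries and all $\lambda\ge2$. For $p\ge\lambda$, they multiply the probability for a fixed prime by the number of prime divisors of an integer that itself depends on the row being tested.

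What we add is a way to handle this dependence for arbitrary balanced entries, where a given minor may vanish with probability close to one. We use many conditionally independent minors. Any non-zero one supplies a short list of primes, and the others test that list.

Section \ref{section:proof} contains the entire proof. Section \ref{section:remarks}, which is not needed for it, treats symmetric matrices and discusses sharpness.

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

Write $V/p$ for the reduction of an integral matrix or vector $V$ modulo $p$, and set
\[
q:=1-\alpha,\qquad N:=n\log_2(Kn).
\]
If an integral matrix has entries in $[-K,K]$, then its minors of order at most $n$ have absolute value at most $n!K^n\le2^N$. Hence
\begin{equation}\label{eqn:few}
\text{each such minor, if non-zero, has at most $N$ prime divisors.}
\end{equation}

We first recall Odlyzko's lemma.

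\begin{lemma}\label{lemma:O}
Let $H$ be a subspace of $\F_p^m$. If $X\in\F_p^m$ has independent coordinates, none of which takes any value with probability more than $q$, then $\P(X\in H)\le q^{\codim H}$.
\end{lemma}

\begin{proof}
Some $\dim H$ of the coordinates determine an element of $H$. Condition on these coordinates of $X$. If $X\in H$, then each of the other $\codim H$ coordinates takes a prescribed value.
\end{proof}

Here is the version for all primes.

\begin{lemma}\label{lemma:all}
Let $V$ be a deterministic integral matrix with fewer than $n$ rows, $m$ columns, and entries in $[-K,K]$. Let $H_p\subset\F_p^m$ be the row space of $V/p$. Let $X=(x_1,\dots,x_m)$ have independent $\alpha$-balanced entries in $[-K,K]$. Then for every integer $d\ge1$,
\[
\P\big(\text{there is a prime $p$ with $\codim H_p\ge d$ and $X/p\in H_p$}\big)\le(d+2)Nq^{d-1}.
\]
\end{lemma}

\begin{proof}
Call such a prime \emph{bad}. Let $r$ be the rank of $V$ over $\Q$. After reordering the rows and the coordinates, we may assume that the upper left $r\times r$ minor $\Delta$ of $V$ is non-zero (with $\Delta=1$ if $r=0$).

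\smallskip
{\bf Case 1: $p\mid\Delta$.} These primes are deterministic, and by \eqref{eqn:few} there are at most $N$ of them. By Lemma \ref{lemma:O}, the probability that one of them is bad is at most $Nq^d$.

\smallskip
{\bf Case 2: $p\nmid\Delta$.} Now $\dim H_p=r$, so no such prime is bad unless $m\ge r+d$, which we assume. Append $X$ to $V$ as a last row. For $1\le j\le d$, let $\Delta_j$ be the minor of order $r+1\le n$ that uses the first $r$ rows and the last row, and the columns $1,\dots,r,r+j$. If $p$ is bad, the enlarged matrix still has rank $r$ modulo $p$, so
\[
p\ \text{ divides all of }\ \Delta_1,\dots,\Delta_d .
\]
Expanding along the last row gives $\Delta_j=\Delta x_{r+j}+b_j$, where the integer $b_j$ depends only on $V$ and $x_1,\dots,x_r$. Condition on $x_1,\dots,x_r$. Then $\Delta_1,\dots,\Delta_d$ are independent, and by \eqref{eqn:balanced},
\begin{equation}\label{eqn:divide}
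\P(p\mid\Delta_j)\le q\qquad\text{for every prime }p\nmid\Delta .
\end{equation}
In particular $\P(\Delta_j=0)\le q$, so the $\Delta_j$ all vanish with probability at most $q^d$.

Next fix $j$, and condition further on a non-zero value of $\Delta_j$. By \eqref{eqn:few}, this leaves at most $N$ candidates for a bad prime $p\nmid\Delta$. By \eqref{eqn:divide} and independence, each candidate divides the other $d-1$ minors with probability at most $q^{d-1}$. Summing over $j$, the probability that some $\Delta_j$ is non-zero and some $p\nmid\Delta$ is bad is at most $dNq^{d-1}$.

\smallskip
Altogether, a bad prime exists with probability at most $Nq^d+q^d+dNq^{d-1}\le(d+2)Nq^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $M=M_{n\times(n+u)}$ is not surjective. Then $\cok(M)$ is a non-trivial finitely generated abelian group, so it maps onto $\F_p$ for some prime $p$. This gives a non-zero linear form on $\F_p^n$ that vanishes on all the columns of $M/p$. Thus some row of $M/p$ lies in the span of the other $n-1$ rows, a subspace of $\F_p^{n+u}$ of codimension at least $u+1$.

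For a given row, condition on the other rows and apply Lemma \ref{lemma:all} with $d=u+1$. Summing over the $n$ rows gives the bound $n(u+3)Nq^u$, as claimed.
\end{proof}

It remains to substitute the parameters.

\begin{proof}[Proof of Corollary \ref{cor:main} and Theorem \ref{theorem:NP}]
Adding columns preserves surjectivity, so for the corollary we may take $u=\lfloor(A+4)\alpha^{-1}\log n\rfloor$. Then $u\le(A+4)n$, $\log_2(Kn)\le2n$, and $q^u\le e^{-\alpha u}\le e\,n^{-A-4}$. The bound of Theorem \ref{theorem:main} is therefore $O_A(n^{-A})$.

For $n\ge4$ we have $\alpha^{-1}\log n\ge2\log 4>e$. So with $B=A+4$, the value of $u$ in Theorem \ref{theorem:NP} is at least $\lfloor(A+4)\alpha^{-1}\log n\rfloor$, and the corollary applies as soon as $2^n\ge K$.

Finally, if $u=\lfloor\omega_n\alpha^{-1}\log n\rfloor$ with $\omega_n\to\infty$, then the corollary applies for every $A$ once $n$ is large, and the failure probability is $n^{-\omega(1)}$. For fixed $\alpha$, the choice $\omega_n=\log\log n$ gives $u=\log^{1+o(1)}n$. Whenever $\alpha n/\log n\to\infty$, the choice $\omega_n=(\alpha n/\log n)^{1/2}$ gives $u=o(n)$.
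\end{proof}

\section{Some remarks}\label{section:remarks}

\subsection*{Symmetric matrices}
For fixed $\alpha$ and $K$, it is shown in \cite[Section 3]{NP} that a random symmetric matrix becomes surjective, with probability at least $1-n^{-A}$, once $O(\sqrt{n\log n})$ independent columns are adjoined. Lemma \ref{lemma:all} lowers this number to $O(\log n)$. We keep the notation $q$ and $N$.

\begin{theorem}\label{theorem:sym}
Let $n\ge2$, $d\ge1$ and $u\ge4d$. Let $S$ be a symmetric $n\times n$ matrix and $Y$ an $n\times u$ matrix. Suppose that the entries $S_{ij}$ with $i\le j$ and the entries of $Y$ are independent, $\alpha$-balanced and at most $K$ in absolute value. Then
\[
\P\big((S\,|\,Y)\text{ is not surjective}\big)\le(n+2)(d+2)Nq^{d-1}.
\]
\end{theorem}

The proof follows the corank of the leading submatrices, as in Costello, Tao and Vu \cite{CTV}, and then uses two blocks of columns, as in \cite{Ko}.

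\begin{proof}
Let $S_i$ be the leading $i\times i$ submatrix of $S$, and let $c_i(p)$ be the corank of $S_i/p$. For $i<n$, let $X_i$ consist of the first $i$ entries of row $i+1$ of $S$; it is independent of $S_i$. We always have $c_{i+1}(p)\le c_i(p)+1$. If $X_i/p$ is outside the row space of $S_i/p$, then by symmetry the new row and the new column each raise the rank, so $c_{i+1}(p)=c_i(p)-1$. By Lemma \ref{lemma:all}, outside an event of probability at most $n(d+2)Nq^{d-1}$, this decrease occurs for all $i<n$ and all $p$ with $c_i(p)\ge d$. Since $c_1(p)\le1\le d$, induction then gives $c_n(p)\le d$ for every prime $p$.

Condition on such an $S$, and let $Y'$ and $Y''$ be disjoint blocks of $2d$ columns of $Y$. We claim that for each fixed prime $p$,
\begin{equation}\label{eqn:block}
\P\big((S\,|\,Y')/p\text{ has rank less than }n\big)\le dq^{d+1},
\end{equation}
and likewise for $Y''$. Indeed, the column space of $S/p$ can be written as $\{y:y_J=Ly_I\}$, where $I,J$ partition the coordinates, $|J|\le d$, and $L$ is linear. The rank is $n$ exactly when the $|J|\times2d$ matrix $(Y'/p)_J-L(Y'/p)_I$ has linearly independent rows. Conditionally on the rows of $Y'$ indexed by $I$, the entries of this matrix are independent, and none takes any value with probability more than $q$. By Lemma \ref{lemma:O}, each row lies in the span of the others with probability at most $q^{d+1}$. This proves \eqref{eqn:block}.

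Taking $p=2$ in \eqref{eqn:block}, we see that $(S\,|\,Y')$ has a non-zero $n\times n$ minor except with probability at most $dq^{d+1}$. Condition on such a $Y'$. Then $(S\,|\,Y)$ has full rank modulo every prime not dividing that minor. To each of the at most $N$ remaining primes we apply \eqref{eqn:block} for $Y''$. Full rank modulo all primes implies surjectivity, as in the proof of Theorem \ref{theorem:main}. So the total failure probability is at most $n(d+2)Nq^{d-1}+(N+1)dq^{d+1}$, which is within the stated bound.
\end{proof}

\subsection*{Sharpness}
Let the entries be uniform on $\{0,1\}$. Modulo $2$, either the first $n-1$ rows are dependent, or the last row lies in their span with conditional probability $2^{-u-1}$. So surjectivity fails with probability at least $2^{-u-1}$, while Theorem \ref{theorem:main} gives the upper bound $(u+3)n^2(\log_2n)2^{-u}$. In this case the exponential rate in $u$ is exact, and the order $\log n$ in Corollary \ref{cor:main} cannot be reduced.

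Because of the polynomial factor, our argument does not reach the range $u=o(\log n)$ covered by \cite{NW}. Nor does it give the singularity bound for square matrices, which is a separate result of \cite{NP}.

\begin{thebibliography}{99}

\bibitem{BLS} S. Birmpilis, G. Labahn and A. Storjohann, \emph{A fast algorithm for computing the Smith normal form with multipliers for a nonsingular integer matrix}, arXiv:2111.09949.

\bibitem{CFLW} J. Chen, Y. Feng, Y. Liu and W. Wu, \emph{On the probability of generating a primitive matrix}, arXiv:2105.05383.

\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem{EGV} W. Eberly, M. Giesbrecht and G. Villard, \emph{On computing the determinant and Smith form of an integer matrix}, Proc. 41st IEEE Symposium on Foundations of Computer Science (2000), 675--685.

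\bibitem{E} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem{Ko} S. Koplewitz, \emph{The corank of a rectangular random integer matrix}, arXiv:1611.06441.

\bibitem{M} K. Maples, \emph{Singularity of random matrices over finite fields}, arXiv:1012.2372.

\bibitem{NP} H. H. Nguyen and E. Paquette, \emph{Surjectivity of near-square random matrices}, Combin. Probab. Comput. 29 (2020), 267--292; arXiv:1802.00001.

\bibitem{NW} H. H. Nguyen and M. M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. 228 (2022), 1--76.

\bibitem{O} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{P} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.

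\bibitem{W} M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. 141 (2019), 383--398.

\end{thebibliography}

\end{document}
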